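\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\cc}{\mathfrak c}
\newcommand{\uu}{\mathbf u}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Non-Lyapunov energies]{The Size of the Set of Non-Lyapunov Energies for Ergodic Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

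\begin{abstract}
We consider arbitrary ergodic Schr\"odinger operators with scalar or matrix potential. We prove that the energies at which the middle singular value of the transfer matrix grows more slowly than its Lyapunov exponent almost surely have zero Hausdorff measure, for any gauge $\rho$ with $\int_0^1\rho(t)\,dt/t<\infty$. This answers a question of Goldsheid and Sodin. For bounded potentials, the same set has positive capacity whenever the density of states charges the region of positive exponents. For the Anderson model it has full capacity, as conjectured by Kleptsyn and Quintino.
\end{abstract}

\maketitle

\section{Introduction}

The Furstenberg--Kesten theorem \cite{FK} describes the growth of transfer matrices at one energy, for almost every realization. Spectral theory requires the opposite order: one realization, and as many energies as possible. Let $(\Omega,\PP,T)$ be an invertible ergodic system, and let $V$ be a measurable map from $\Omega$ to the real symmetric $m\times m$ matrices such that
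\begin{equation}\label{eq:moment}
\E\log^+\|V\|<\infty .
\end{equation}
On $\ell^2(\Z,\C^m)$ we study the self-adjoint operators
\begin{equation}\label{eq:H}
(H_\omega u)_n=u_{n+1}+u_{n-1}+V(T^n\omega)u_n .
\end{equation}
Let $\Phi_n(z,\omega)$ be the $2m\times2m$ transfer matrices, $s_1\ge s_2\ge\cdots$ the singular values, and $L_1(z)\ge\dots\ge L_m(z)\ge0$ the nonnegative Lyapunov exponents (see Section \ref{sec:cocycle}). The set of non-Lyapunov energies is
$$
X_\omega=\Big\{z\in\C:\ \liminf_{n\to\infty}\frac1n\log s_m(\Phi_n(z,\omega))<L_m(z)\Big\}.
$$
For $m=1$ this is almost surely the set on which $\frac1n\log\|\Phi_n\|$ fails to converge to $L_1$.

The set $X_\omega$ has Lebesgue measure zero by Fubini's theorem, but it can be residual in the spectrum. To measure it more finely, call a continuous increasing function $\rho$ on $[0,\infty)$ with $\rho(0)=0$ a gauge, and write $\mes_\rho$ for the associated Hausdorff measure. Goldsheid and Sodin \cite[Theorem 4]{GS} proved that $\mes_\rho X_\omega=0$ when
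\begin{equation}\label{eq:dini}
\int_0^1\rho(t)\,\frac{dt}t<\infty,
\end{equation}
provided that the cocycle satisfies exponential large deviation estimates. They left the general case open.

\begin{problem}\label{prob}\cite[Remark 1.6]{GS}
Assume only ergodicity and \eqref{eq:moment}. Does \eqref{eq:dini} imply that $\mes_\rho X_\omega=0$ almost surely?
\end{problem}

Our first result says that it does.

\begin{theorem}\label{thm:GS}
Let $\rho$ satisfy \eqref{eq:dini}. Then $\mes_\rho X_\omega=0$ for $\PP$-a.e.\ $\omega$. In particular, $X_\omega$ almost surely has Hausdorff dimension zero.
\end{theorem}

Invertibility of $T$ is no restriction here, because a stationary ergodic sequence has a two-sided ergodic extension. We derive Theorem \ref{thm:GS} from a statement that also controls individual solutions. Put $L^i=L_1+\dots+L_i$, $L^0=0$, and $S_+=\{E\in\R:L_m(E)>0\}$.

\begin{theorem}\label{thm:main}
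Let $\rho$ satisfy \eqref{eq:dini}. For $\PP$-a.e.\ $\omega$ there is a Borel set $Q_\omega\subset\R$ with $\mes_\rho Q_\omega=0$ such that, for every $E\in\R\setminus Q_\omega$,
\begin{enumerate}
\item[(i)] $\lim_{n\to\infty}\frac1n\log\|\wedge^m\Phi_n(E,\omega)\|=L^m(E)$;
\item[(ii)] for each choice of sign, a solution of $H_\omega u=Eu$ that grows subexponentially as $n\to\pm\infty$ satisfies $\limsup_{n\to\pm\infty}\frac1{|n|}\log\|u_n\|\le-L_m(E)$.
\end{enumerate}
\end{theorem}

This yields localization. Let $\chi_n$ be the projection onto the site $n$. Let $H^\lambda_\omega$ denote either $H_\omega+\lambda(\chi_{-1}+\chi_0)$ or the half-line operator $H_{\omega,[0,\infty)}+\lambda\chi_0$.

\begin{corollary}\label{cor:loc}
For $\PP$-a.e.\ $\omega$ and all $\lambda\in\R$ outside an $\omega$-dependent set of Hausdorff dimension zero, $H^\lambda_\omega$ has pure point spectrum in $S_+$. Its eigenfunctions with eigenvalue $E\in S_+$ decay exponentially at rate at least $L_m(E)$.
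\end{corollary}

Sets of capacity zero are null for every gauge satisfying \eqref{eq:dini}, so one might hope that $X_\omega$ has capacity zero. This fails, even for the energies at which all growth is lost. Set
$$
X^0_\omega=\Big\{E\in\R:\ \liminf_{n\to\infty}\frac1n\log s_m(\Phi_n(E,\omega))=0\Big\},
$$
so that $X^0_\omega\cap S_+\subset X_\omega$. Let $\N$ be the density of states measure and $\Sigma$ its support.

\begin{theorem}\label{thm:cap}
Let $V$ be bounded.
\begin{enumerate}
\item[(a)] If $\N(S_+)>0$, then $\capa(X^0_\omega\cap S_+)>0$ almost surely.
\item[(b)] If $m=1$ and the variables $V(T^n\omega)$ are independent and nonconstant, then almost surely $\capa(X^0_\omega\cap\Sigma\cap U)=\capa(\Sigma\cap U)$ for every open $U\subset\R$.
\end{enumerate}
\end{theorem}

A set of finite measure for the gauge $1/\log(1/t)$ has capacity zero \cite{EG}. Theorems \ref{thm:GS} and \ref{thm:cap} therefore determine the logarithmic dimension of $X_\omega$.

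\begin{corollary}
Let $V$ be bounded, $\N(S_+)>0$, and $\rho_s(t)=(\log1/t)^{-s}$ for small $t$. Almost surely, $\mes_{\rho_s}X_\omega=0$ for $s>1$ and $\mes_{\rho_s}X_\omega=\infty$ for $0<s\le1$.
\end{corollary}

\subsection{Previous results and the difficulty of general dynamics}

Craig and Simon \cite{CS1} showed that, almost surely, the norm grows no faster than the Lyapunov exponent at any energy. Slower growth occurs on a residual part of the spectrum; this goes back to Goldsheid, see \cite[Theorem 2]{GS}. Gorodetski and Kleptsyn \cite{GK} proved that the exceptional set has dimension zero for monotone families of independent $\mathrm{SL}(2,\R)$ matrices. Their result and \cite[Theorem 4]{GS} both rest on large deviations.

For general dynamics two weaker statements were available. The correct growth occurs along a subsequence, outside a set of capacity zero \cite{Si,GS,WZZ}. Convergence also holds in Hausdorff content \cite[Remark 1.6]{GS}, which is an analogue of convergence in measure. Neither controls the lower limit. Ergodic averages can converge arbitrarily slowly, so the sizes of the bad sets at successive scales cannot simply be summed.

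The conclusion of Corollary \ref{cor:loc} for Lebesgue almost every $\lambda$ follows from classical spectral averaging \cite{SW,KS}. For rank one perturbations, a zero-dimensional exceptional set was obtained in \cite{dRJLS}, assuming a strong form of localization for the unperturbed operator.

Concerning capacity, convergence outside a set of capacity zero was asserted in the proof of \cite[Theorem 1.16]{Si}. As noted in \cite{GS}, that argument gives only the upper limit. Kleptsyn and Quintino \cite{KQ,Q} proved that certain model $G_\delta$ sets have full capacity, and conjectured the same for the exceptional set of an independent product. For independent potentials with a regular density, Sodin \cite{So} showed that \eqref{eq:dini} is optimal, which left the capacity undecided. Theorem \ref{thm:cap}(b) proves the conjecture for the Anderson model with any bounded nonconstant law, including Bernoulli laws. Part (a) shows that positivity of the capacity does not depend on independence.

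We do not treat the non-Schr\"odinger families of \cite{GK}, or the individual singular values $s_j$ with $j<m$. All our statements are almost sure, also when $T$ is uniquely ergodic.

\subsection{Main ideas of the proof}

We start from the method by which Wang, Zhang and Zhou \cite{WZZ} proved the whole-line ultimate Ishii--Pastur theorem. Following an observation that they credit to Gonz\'alez and Sadel, they flip the line onto a half-line of twice the width. They estimate the resulting Dirichlet matrix $D_n$ by
\begin{equation}\label{eq:quot}
s_{2m}(D_n)\,\|\wedge^{2m-1}D_n\|=|\det D_n| .
\end{equation}
The exterior power needs only an upper bound, which holds at every energy. All exceptional behaviour is thus confined to a characteristic polynomial, that is, to one logarithmic potential.

We flip about the moving midpoint of $[0,2n-1]$. Then a lower bound on $s_{2m}(D_n)$ says that a solution is exponentially smaller at $n$ than at the ends, which gives decay. The upper envelope theorem used in \cite{WZZ} controls only an upper limit of the determinant, so it must be replaced. Down to subexponentially small distances, $\log|\det D_n|$ is a Birkhoff sum of potentials of spectral measures. We prove a maximal ergodic inequality for such sums in which the set of bad energies is measured by Hausdorff content. It treats all scales at once and needs no rate of convergence.

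For Theorem \ref{thm:cap}, we show that a generalized eigenfunction forces $s_m$ to be small for a positive proportion of starting sites. We then weight the density of states by the spectral mass found in exponentially small intervals. The flipped determinant bounds the expected energy of this random measure, and stationarity takes the place of independence. The passage from open sets to a $G_\delta$ set follows the iterative scheme of \cite{KQ}.

\subsection{Organization of the paper}

Section \ref{sec:prelim} collects background material, and Section \ref{sec:flip} describes the flip. Section \ref{sec:growth} contains the maximal inequality and the proofs of Theorems \ref{thm:GS} and \ref{thm:main} and Corollary \ref{cor:loc}. Theorem \ref{thm:cap} is proved in Section \ref{sec:cap}, which does not use Section \ref{sec:growth}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cocycle}\label{sec:cocycle}

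Let
$$
\Phi_1(z,\omega)=\begin{pmatrix}z-V(\omega)&-I\\ I&0\end{pmatrix},\qquad
\Phi_n(z,\omega)=\Phi_1(z,T^{n-1}\omega)\cdots\Phi_1(z,\omega).
$$
If $H_\omega u=zu$ and $\uu_n=\binom{u_n}{u_{n-1}}$, then $\uu_{a+n}=\Phi_n(z,T^a\omega)\uu_a$. The exponents are defined by $L^i(z)=\lim_n\frac1n\E\log\|\wedge^i\Phi_n(z,\cdot)\|$. The matrices are symplectic. Hence $s_{2m+1-j}=s_j^{-1}$ and $\|\wedge^i\Phi_n^{-1}\|=\|\wedge^i\Phi_n\|\ge1$.

We need the Craig--Simon bound \cite{CS1} for intervals with a moving left end.

\begin{lemma}\label{lem:CS}
For a.e.\ $\omega$, all $z\in\C$, all $i\le m$, and all integer sequences $0\le a_n\le b_n=O(n)$,
$$
\log\|\wedge^i\Phi_{b_n-a_n}(z,T^{a_n}\omega)\|\le(b_n-a_n)L^i(z)+o(n).
$$
\end{lemma}

\begin{proof}
Let $\Delta$ be a closed disc with rational centre and radius. The functions $f_q(\omega)=\max_{z\in\Delta}\log\|\wedge^i\Phi_q(z,\omega)\|$ are nonnegative and integrable. Cut $[a_n,b_n)$ into blocks of length $q$ and two remainders, and average over the $q$ ways of doing this. For $z\in\Delta$, the left side is then at most
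$$
\frac1q\sum_{j=a_n}^{b_n-1}f_q(T^j\omega)+2q\max_{0\le j\le b_n}f_1(T^j\omega)=(b_n-a_n)\frac{\E f_q}q+o(n).
$$
By Birkhoff's theorem, the equality holds almost surely for all $q$ and $\Delta$. Shrink $\Delta$ to $z$, and then let $q\to\infty$.
\end{proof}

We also use the Oseledets theorem \cite{Ru} in the following form. Fix $E\in\R$. Almost surely $\frac1n\log s_m(\Phi_n)\to L_m(E)$. If $L_m(E)>0$, the orthogonal projections $P_n$ onto the span of the first $m$ right singular vectors of $\Phi_n$ converge to a limit $P_\infty$. Moreover, $\|\Phi_nv\|\le e^{-nL_m(E)+o(n)}$ for $v\in\ker P_\infty$.

\subsection{Density of states}

Define probability measures on $\R$ by
$$
\mu_\omega(S)=\tfrac1m\tr\big(\chi_0\mathbf 1_S(H_\omega)\chi_0\big),\qquad \mu_n=\mu_{T^n\omega},\qquad \N=\E\mu_\omega .
$$
Thus $\mu_n$ is the normalized spectral measure of $H_\omega$ at the site $n$. Let $H_{\omega,[0,n-1]}$ be the Dirichlet restriction, and put $p_n(z)=\det(z-H_{\omega,[0,n-1]})$. This is also the determinant of the upper left $m\times m$ block of $\Phi_n(z,\omega)$.

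\begin{theorem}[Thouless formula; \cite{CS2,KS}, {\cite[Theorem 3, Remark 1.3]{GS}}]\label{thm:thouless}
The normalized eigenvalue counting measures of $H_{\omega,[0,n-1]}$ converge weakly to $\N$ almost surely. For every $z\in\C$,
$$L^m(z)=m\int\log|z-x|\,d\N(x).$$
\end{theorem}

For nonreal $z$, the function $\log|z-x|$ is continuous and bounded below on $\R$. Hence, almost surely,
\begin{equation}\label{eq:nonreal}
\liminf_{n\to\infty}\frac1n\log|p_n(z)|\ge L^m(z)\ge L^m(\operatorname{Re}z)\qquad\text{for all }z\in\C\setminus\R .
\end{equation}
To approach the real axis we use the nonnegative kernels
$$
\varphi_{y,r}(s)=\log\frac{|s+iy|}{|s+ir|},\qquad 0\le r\le y .
$$

\begin{lemma}\label{lem:trace}
For all $\omega$, $n\ge1$, $E\in\R$ and $0<r\le y$,
$$
\bigg|\log\frac{|p_n(E+iy)|}{|p_n(E+ir)|}-m\sum_{j=0}^{n-1}\int\varphi_{y,r}(E-x)\,d\mu_j(x)\bigg|\le4m\log\frac yr .
$$
\end{lemma}

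\begin{proof}
Let $P$ be the restriction to $[0,n-1]$ and $z=E+iv$. By the resolvent identity, $P(H_\omega-z)^{-1}P^*-(H_{\omega,[0,n-1]}-z)^{-1}$ has rank at most $2m$. Its norm is at most $2/v$, so its trace has modulus at most $4m/v$. Since $\partial_v\log|x-z|=\im(x-z)^{-1}$, it remains to integrate over $r\le v\le y$.
\end{proof}

Finally, recall Shnol's theorem \cite{Be,Han}. For an operator of the form \eqref{eq:H} on the line or half-line, with any symmetric matrix potential, spectrally almost every energy admits a nonzero polynomially bounded solution of the eigenvalue equation.

\subsection{Hausdorff content}

Fix a gauge $\rho$ and an integer $R\ge1$, and let $W=[-R,R)$. Dyadic intervals are of the form $[j2^{-l},(j+1)2^{-l})$ with $l\ge0$. For a family $\mathcal A$ of them put $\rho(\mathcal A)=\sum_{I\in\mathcal A}\rho(|I|)$. The dyadic content of $S\subset W$ and the Choquet integral of $f:W\to[0,\infty]$ are
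$$
\cc(S)=\inf\{\rho(\mathcal A):\mathcal A\text{ covers }S\},\qquad \int f\,d\cc=\int_0^\infty\cc(\{f>t\})\,dt .
$$
If $\cc(S)=0$, then $\mes_\rho S=0$. The following facts are known (compare \cite{YY}); we include the short proof for a general gauge.

\begin{lemma}\label{lem:content}
\begin{enumerate}
\item[(a)] $\cc(S\cup S')+\cc(S\cap S')\le\cc(S)+\cc(S')$.
\item[(b)] If $S_l\uparrow S$, then $\cc(S_l)\uparrow\cc(S)$.
\item[(c)] $\int(f+g)\,d\cc\le\int f\,d\cc+\int g\,d\cc$ for bounded $f,g\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Covers may be taken to consist of disjoint intervals. Let $\mathcal A$ and $\mathcal B$ cover $S$ and $S'$, and list their intervals together with multiplicity. One copy of each maximal interval gives a cover $\mathcal A\vee\mathcal B$ of $S\cup S'$. The remaining intervals cover $S\cap S'$. So
$\rho(\mathcal A\vee\mathcal B)+\cc(S\cap S')\le\rho(\mathcal A)+\rho(\mathcal B)$, which proves (a).

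For (b), take covers $\mathcal A_l$ of $S_l$ with $\rho(\mathcal A_l)\le\cc(S_l)+2^{-l}\delta$. The last inequality gives $\rho(\mathcal A_1\vee\dots\vee\mathcal A_l)\le\cc(S_l)+\delta$ by induction. The maximal intervals of $\bigcup_l\mathcal A_l$ cover $S$, and any finitely many of them lie in some $\mathcal A_1\vee\dots\vee\mathcal A_l$. Hence $\cc(S)\le\lim\cc(S_l)+\delta$.

Part (c) holds for every monotone set function satisfying (a), by Choquet's theorem \cite[Theorem 6.3]{De}.
\end{proof}

By (b), the map $f\mapsto\cc(W\cap\{f>t\})$ is lower semicontinuous on $C([-R,R])$. This gives the measurability needed in Section \ref{sec:growth}.

\subsection{Potential theory}

For signed measures $\tau$ on $[-R,R]$ such that $|\tau|$ has finite logarithmic energy, put
$$
\|\tau\|^2=\iint\log\frac{6R}{|x-y|}\,d\tau(x)\,d\tau(y).
$$
This is an inner product norm \cite[Chapter I]{La}, and we write $\mathcal E$ for the completion. The kernel remains positive definite when $6R$ is replaced by $6R/e$, so $|\tau(\R)|\le\|\tau\|$. The capacity of $S\subset[-R,R]$ is
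$$\capa(S)=\sup_\nu\,6R\,e^{-\|\nu\|^2},$$
where $\nu$ runs over probability measures with compact support in $S$.

\begin{lemma}[{\cite[Chapter I]{La}}]\label{lem:weak}
Let positive measures $\tau_l$ on $[-R,R]$ converge weakly as measures to $\tau$, with $\sup_l\|\tau_l\|<\infty$. Then $\|\tau\|\le\liminf\|\tau_l\|$ and $\tau_l\to\tau$ weakly in $\mathcal E$. In particular, a closed convex subset of $\mathcal E$ that contains all $\tau_l$ contains $\tau$.
\end{lemma}

\section{Flipping about the midpoint}\label{sec:flip}

For $n\ge1$, identify $\ell^2([0,2n-1],\C^m)$ with $\ell^2([0,n-1],\C^{2m})$ through
$$
y_j=\binom{u_{n+j}}{u_{n-1-j}} .
$$
This turns $H_{\omega,[0,2n-1]}$ into a block Jacobi matrix with identity hopping. The bond $\{n-1,n\}$ becomes part of its zeroth diagonal block. Let $D_n(z,\omega)$ be the value at $j=n$ of its Dirichlet matrix solution. Equivalently,
\begin{equation}\label{eq:D}
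D_n(z,\omega)\,\uu_n=\binom{u_{2n}}{u_{-1}}\qquad\text{whenever }H_\omega u=zu .
\end{equation}
This is the matrix of \cite{WZZ} evaluated at $T^n\omega$. Parts (a) and (b) below are taken from that paper.

\begin{lemma}\label{lem:flip}
\begin{enumerate}
\item[(a)] $\det D_n(z,\omega)=p_{2n}(z)$.
\item[(b)] $\|\wedge^{2m-1}D_n(z,\omega)\|\le C_m\max\limits_{i\in\{m-1,m\}}\|\wedge^i\Phi_n(z,T^n\omega)\|\,\|\wedge^{2m-1-i}\Phi_n(z,\omega)\|$.
\item[(c)] $s_{2m}(D_n(z,\omega))\ge|\im z|$, and hence $|p_{2n}(z)|\ge|\im z|^{2m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a block Jacobi matrix with identity hopping, block Gaussian elimination shows that the characteristic polynomial is the determinant of the Dirichlet solution. This gives (a).

By \eqref{eq:D}, the upper $m$ rows of $D_n$ are rows of $\Phi_n(z,T^n\omega)$, and the lower $m$ rows are rows of $\Phi_n(z,\omega)^{-1}$. A minor of order $2m-1$ uses $m-1$ or $m$ of the upper rows. Laplace expansion along these rows gives (b).

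Restrict a solution $u$ to $[0,2n-1]$ and apply $H_{\omega,[0,2n-1]}-z$. The result equals $-u_{-1}$ at $0$ and $-u_{2n}$ at $2n-1$, and vanishes elsewhere. By self-adjointness, $\|D_n\uu_n\|\ge|\im z|\,\|\uu_n\|$, which is (c).
\end{proof}

\section{Growth outside a set of zero Hausdorff measure}\label{sec:growth}

In this section $\rho$ satisfies \eqref{eq:dini}, that is, $\int_0^\infty\rho(e^{-t})\,dt<\infty$.

\subsection{A maximal inequality}

The proof of the next lemma is modelled on Garsia's proof of the maximal ergodic theorem \cite{Ga}. The Choquet integral is not linear, but it is additive at the one place where that proof requires it.

\begin{lemma}\label{lem:max}
Let $\omega\mapsto f_\omega\ge0$ be a bounded measurable map into $C([-R,R])$. For every $\lambda>0$,
$$
\E\,\cc\Big(\Big\{E\in W:\ \sup_{n\ge1}\frac1n\sum_{j=0}^{n-1}f_{T^j\omega}(E)>\lambda\Big\}\Big)\le\frac1\lambda\,\E\int f_\omega\,d\cc .
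$$
\end{lemma}

\begin{proof}
Fix $N$ and put $F_\omega=\max_{0\le n\le N}\sum_{j=0}^{n-1}(f_{T^j\omega}-\lambda)\ge0$. Where $F_\omega>0$, the maximum is attained at some $n\ge1$, so $F_\omega\le f_\omega-\lambda+F_{T\omega}$. Therefore, on all of $W$,
$$
F_\omega+\lambda\mathbf 1_{\{F_\omega>0\}}\le f_\omega+F_{T\omega}.
$$
The left side exceeds $t$ exactly on $\{F_\omega>0\}$ if $t<\lambda$, and exactly on $\{F_\omega>t-\lambda\}$ if $t\ge\lambda$. Applying Lemma \ref{lem:content}(c) to the right side, we get
$$
\lambda\,\cc(\{F_\omega>0\})+\int F_\omega\,d\cc\le\int f_\omega\,d\cc+\int F_{T\omega}\,d\cc .
$$
Take expectations. The integrals of $F_\omega$ and $F_{T\omega}$ cancel, since $T$ preserves $\PP$. Let $N\to\infty$ and use Lemma \ref{lem:content}(b).
\end{proof}

We apply this to the singular part of the potential. For $0<y\le1$ set
$$
f_y^*(E,\omega)=\sup_{n\ge1}\frac1n\sum_{j=0}^{n-1}\int\varphi_{y,0}(E-x)\,d\mu_j(x).
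$$

\begin{proposition}\label{prop:tail}
For a.e.\ $\omega$, we have $\lim_{y\downarrow0}f^*_y(E,\omega)=0$ for all $E\in\R$ outside a set of zero $\mes_\rho$-measure.
\end{proposition}

\begin{proof}
It suffices to consider $E\in W$. The part in $W$ of an interval of length $d$ has content at most $C_R\,\rho(\min\{1,d\})$. The set $\{\varphi_{y,0}>t\}$ is an interval of length $2y(e^{2t}-1)^{-1/2}$. So every translate of $\varphi_{y,0}$ has Choquet integral at most
$$
\theta(y)=C_R\int_0^\infty\rho\big(\min\{1,\,2y(e^{2t}-1)^{-1/2}\}\big)\,dt .
$$
By \eqref{eq:dini} and dominated convergence, $\theta(y)\to0$ as $y\to0$.

For $0<r<y$, the function $f_\omega(E)=\int\varphi_{y,r}(E-x)\,d\mu_\omega(x)$ is a uniform limit of convex combinations of translates of $\varphi_{y,r}\le\varphi_{y,0}$. Hence $\int f_\omega\,d\cc\le\theta(y)$ by Lemma \ref{lem:content}(c). Apply Lemma \ref{lem:max} and let $r\downarrow0$. By monotone convergence and Lemma \ref{lem:content}(b),
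$$\E\,\cc(\{f_y^*>\lambda\})\le\theta(y)/\lambda .$$
Since $f^*_y$ decreases as $y\downarrow0$, the set $\{\lim_yf_y^*>\lambda\}$ almost surely has content zero. Take the union over $\lambda=1,\frac12,\frac13,\dots$.
\end{proof}

\subsection{Determinant asymptotics}

For an integer $q\ge1$ let $\mathcal S_q=\{\lfloor(1+1/q)^j\rfloor:j\ge0\}$.

\begin{proposition}\label{prop:det}
For a.e.\ $\omega$ there is a Borel set $Q_\omega$ with $\mes_\rho Q_\omega=0$ such that, for all $E\in\R\setminus Q_\omega$ and all $q$,
$$
\liminf_{\mathcal S_q\ni n\to\infty}\frac1n\log|\det D_n(E,\omega)|\ge2L^m(E).
$$
\end{proposition}

\begin{proof}
Fix $q$ and a rational $\delta>0$. The points within $e^{-\delta n}$ of a zero of $p_{2n}$ are covered by $2mn$ intervals of length $2e^{-\delta n}$. The gap preceding $n$ in $\mathcal S_q$ is at least $n/C_q$, so
$$
\sum_{n\in\mathcal S_q}n\,\rho(2e^{-\delta n})\le C_q\int_0^\infty\rho(2e^{-\delta t})\,dt<\infty .
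$$
Thus the points that lie in these intervals for infinitely many $n\in\mathcal S_q$ form a $\mes_\rho$-null set. Let $Q_\omega$ be a null Borel set containing all these sets and the exceptional set of Proposition \ref{prop:tail}.

Let $E\notin Q_\omega$ and $0<y\le1$. For large $n\in\mathcal S_q$ put $r=e^{-2\delta n}$. All zeros of $p_{2n}$ are real and at distance at least $e^{-\delta n}$ from $E$, so
$$
\log|p_{2n}(E+ir)|-\log|p_{2n}(E)|\le mn\log(1+e^{-2\delta n})=o(1).
$$
Lemma \ref{lem:trace} gives
$$
\log|p_{2n}(E+iy)|-\log|p_{2n}(E+ir)|\le2mn\,f_y^*(E,\omega)+8m\delta n .
$$
By \eqref{eq:nonreal} and Lemma \ref{lem:flip}(a), the lower limit in question is at least $2L^m(E)-2mf^*_y(E,\omega)-8m\delta$. Let $y\to0$ and $\delta\to0$.
\end{proof}

\subsection{The smallest singular value}

\begin{proposition}\label{prop:sing}
For a.e.\ $\omega$, all $E\in\R\setminus Q_\omega$ and all $q$,
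$$
\liminf_{\mathcal S_q\ni n\to\infty}\frac1n\log s_{2m}(D_n(E,\omega))\ge L_m(E).
$$
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:CS} to $[0,n)$ and $[n,2n)$. By Lemma \ref{lem:flip}(b),
$$\log\|\wedge^{2m-1}D_n(E,\omega)\|\le n\big(L^m(E)+L^{m-1}(E)\big)+o(n).$$
Combine this with Proposition \ref{prop:det} and \eqref{eq:quot}.
\end{proof}

\subsection{Proof of the growth and localization results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E\notin Q_\omega$. Given $N$, take the least $n\in\mathcal S_1$ with $2n\ge N$. Since $p_{2n}$ is an $m\times m$ minor of $\Phi_{2n}$, Proposition \ref{prop:det} and Lemma \ref{lem:CS} give
$$
2nL^m-o(N)\le\log\|\wedge^m\Phi_{2n}\|\le\log\|\wedge^m\Phi_N\|+(2n-N)L^m+o(N).
$$
This is the lower bound in (i). The upper bound is Lemma \ref{lem:CS}.

Let $u$ be a solution that grows subexponentially at $+\infty$. By \eqref{eq:D} and Proposition \ref{prop:sing},
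$$\|\uu_n\|\le e^{-nL_m+o(n)}\big(\|u_{2n}\|+\|u_{-1}\|\big)\le e^{-nL_m+o(n)},\qquad n\in\mathcal S_q .$$
Given $N$, the least $n\in\mathcal S_q$ with $n\ge N$ satisfies $n-N\le N/q+O(1)$. Lemma \ref{lem:CS} for $[N,n)$ therefore gives $\|\uu_N\|\le e^{-NL_m+NL_1/q+o(N)}$. Let $q\to\infty$. The statement at $-\infty$ follows by reflection: apply the result to $T^{-1}$ and enlarge $Q_\omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:loc}]
We use spectral averaging against a H\"older continuous measure, an idea developed for rank one perturbations by Marx \cite{Mx}. Take $\rho(t)=(\log1/t)^{-2}$ near zero, so that $Q_\omega$ has dimension zero. Write $H^\lambda_\omega=H^0_\omega+\lambda\Pi$. The range of $\Pi$ is cyclic, so $\mu^\lambda(S)=\tr(\Pi\mathbf 1_S(H^\lambda_\omega)\Pi)$ is a maximal spectral measure.

Suppose that $\mu^\lambda(Q_\omega)=0$. Near each infinite end, a solution for $H^\lambda_\omega$ coincides with a solution for $H_\omega$. By Shnol's theorem and Theorem \ref{thm:main}(ii), $\mu^\lambda$-almost every $E\in S_+$ is an eigenvalue. No eigenvalue lies in $Q_\omega$, so the eigenfunctions decay as claimed. It remains to show that the Borel set $Y=\{\lambda:\mu^\lambda(Q_\omega)>0\}$ has dimension zero.

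If it does not, Frostman's lemma \cite[Theorem 8.8]{Ma} provides $\alpha\in(0,1)$ and a nonzero finite measure $\nu$ on $Y$ with $\nu(I)\le|I|^\alpha$ for all intervals $I$. Then $\im\int(\lambda-w)^{-1}d\nu(\lambda)\le C(\im w)^{\alpha-1}$ for $\im w>0$.

Let $M_\lambda(z)=\Pi(H^\lambda_\omega-z)^{-1}\Pi$, acting on the range of $\Pi$, with $\im z>0$. We have $M_\lambda=(M_0^{-1}+\lambda)^{-1}$ and $\im M_0\ge(\im z)M_0^*M_0$. Thus $\im(-M_0^{-1})\ge\im z$, and the eigenvalues $w_j$ of $-M_0^{-1}$ satisfy $\im w_j\ge\im z$. Since $\tr M_\lambda=\sum_j(\lambda-w_j)^{-1}$, the measure $\bar\mu=\int\mu^\lambda d\nu(\lambda)$ obeys
$$
\bar\mu([x-y,x+y])\le2y\,\im\int\tr M_\lambda(x+iy)\,d\nu(\lambda)\le Cy^\alpha .
$$
So $\bar\mu$ vanishes on sets of dimension zero. This contradicts $\bar\mu(Q_\omega)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GS}]
We have $\liminf_n\frac1n\log\|\wedge^m\Phi_n(z,\omega)\|\ge L^m(z)$ for all $z\in\C\setminus Q_\omega$. For real $z$ this is Theorem \ref{thm:main}(i), and otherwise it follows from \eqref{eq:nonreal}. Since $s_m(\Phi_n)=\|\wedge^m\Phi_n\|/\|\wedge^{m-1}\Phi_n\|$, Lemma \ref{lem:CS} shows that $X_\omega\subset Q_\omega$.
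\end{proof}

\section{Capacity of the exceptional set}\label{sec:cap}

From now on $V$ is bounded. Choose an integer $R>2+\sup\|V\|$, and $\Lambda\ge1$ such that $\|\Phi_1(E,\omega)^{\pm1}\|\le e^\Lambda$ for $|E|\le R$. By Theorem \ref{thm:thouless} and $L^m\ge0$, we have $\int\log(6R/|x-y|)\,d\N(y)\le\log6R$ for all $x$. The inequality $2h(x)h(y)\le h(x)^2+h(y)^2$ then gives
\begin{equation}\label{eq:schur}
\|h\N\|^2\le\log(6R)\int h^2\,d\N .
\end{equation}
Lemmas \ref{lem:trace} and \ref{lem:flip}(c) give a finite-volume bound on the potential. For all $\omega$, $|E|\le R$ and $0<r\le1$,
\begin{equation}\label{eq:pot}
\sum_{j=0}^{2n-1}\int\varphi_{1,r}(E-x)\,d\mu_j(x)\le2n\log(2R+1)+6\log\frac1r .
\end{equation}

Until Section \ref{sec:end}, fix $\eps\in(0,1)$ and set $K=\lceil3\Lambda/\eps\rceil$ and $c_0=\eps/(32\Lambda)$. Constants $C$ may depend on $\eps$, $R$ and $\Lambda$. We work with the decreasing sequence of open sets
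$$
O_k(\omega)=\bigcup_{t\ge k}\big\{E\in\R:\ s_m(\Phi_t(E,\omega))<e^{(\eps+1/k)t}\big\}.
$$

\subsection{Generalized eigenfunctions and loss of growth}

Let $G_{k,M}$ be the set of pairs $(\omega,E)$ such that $s_m(\Phi_t(E,\omega))\le e^{\eps t}$ for some $k\le t\le KM$. The next proof combines a Pliss-type count of record times with the angle estimate used in \cite[Section 2]{GS}.

\begin{lemma}\label{lem:return}
For every $k$, a.e.\ $\omega$, $\mu_\omega$-a.e.\ $E$, and all sufficiently large $M$,
\begin{equation}\label{eq:return}
\#\{1\le n\le M:\ (T^{-n}\omega,E)\in G_{k,M}\}\ge c_0M .
\end{equation}
\end{lemma}

\begin{proof}
Recall the projections $P_l$ from Section \ref{sec:cocycle}. Let $B_l(E)$ be the event that $s_m(\Phi_l(E,\omega))\ge e^{\eps l}$ and that some unit vector $v$ satisfies
\begin{equation}\label{eq:witness}
\|P_lv\|\le1/l,\qquad \|\Phi_tv\|\ge e^{-\eps t/4}\quad(0\le t\le l).
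\end{equation}
We claim that $\PP(B_l(E))\to0$ for each $E$. Suppose that an Oseledets regular $\omega$ lies in infinitely many $B_l(E)$. Then $L_m(E)\ge\eps$. A limit point $v$ of the corresponding vectors lies in $\ker P_\infty$ and satisfies $\|\Phi_tv\|\ge e^{-\eps t/4}$ for all $t$. This is impossible, which proves the claim.

For a compact interval $\Delta$ put $B_l(\Delta)=\bigcup_{E\in\Delta}B_l(E)$. The defining conditions are closed in $E$ and in the values of the potential. So $B_l(\Delta)$ is measurable, and it decreases to $B_l(E)$ as $\Delta\downarrow\{E\}$. Fix $\omega$ whose backward orbit visits $B_l(\Delta)$ with frequency $\PP(B_l(\Delta))$, for all $l$ and all $\Delta$ with rational endpoints.

By Shnol's theorem, $\mu_\omega$-a.e.\ $E$ admits a polynomially bounded solution $u$ with $\|\uu_0\|=1$. For such an $E$, choose $l\ge k$ and a rational interval $\Delta\ni E$ with
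$$\sum_{t\ge l}e^{\Lambda-\eps t}\le\frac1{2l},\qquad\PP(B_l(\Delta))<\frac{c_0}2 .$$
Put $b_n=\log\|\uu_{-n}\|-\eps n/4$, and call $n$ a record if $b_n=\min_{0\le j\le n}b_j$. We have $b_0=0$, $|b_{n+1}-b_n|\le2\Lambda$, and $b_M\le-\eps M/8$ for large $M$. Hence $[1,M]$ contains at least $2c_0M$ records.

Let $n\in[l,M]$ be a record with $(T^{-n}\omega,E)\notin G_{k,M}$. We show that $T^{-n}\omega\in B_l(E)$ when $M$ is large. Evaluate $\Phi_t$ and $P_t$ at $(E,T^{-n}\omega)$, so that $s_m(\Phi_t)>e^{\eps t}$ for $l\le t\le KM$. Take $v=\uu_{-n}/\|\uu_{-n}\|$. The second condition in \eqref{eq:witness} holds because $n$ is a record. For $l\le t<KM$ and $w\in\ker P_{t+1}$,
$$
e^{\eps t}\|P_tw\|\le\|\Phi_tw\|\le e^\Lambda\|\Phi_{t+1}w\|\le e^\Lambda\|w\| .
$$
With $w=v-P_{t+1}v$ this gives $\|P_tv\|\le\|P_{t+1}v\|+e^{\Lambda-\eps t}$. Moreover, uniformly in $n\le M$,
$$
\|P_{KM}v\|\le e^{-\eps KM}\frac{\|\uu_{KM-n}\|}{\|\uu_{-n}\|}\le e^{-3\Lambda M+\Lambda M+o(M)}\le\frac1{2l}.
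$$
Summing over $t$ yields $\|P_lv\|\le1/l$, as required.

For large $M$, at most $c_0M/2$ integers $n\le M$ have $T^{-n}\omega\in B_l(\Delta)$. So the left side of \eqref{eq:return} is at least $2c_0M-l-c_0M/2\ge c_0M$.
\end{proof}

\subsection{Random measures of bounded energy}

Choose an integer $\kappa\ge1$ with $KMe^{\Lambda KM}\le2^{\kappa M}$ for all $M\ge1$. For $j\ge1$ and $x\in W$, let $I_j(x)$ be the dyadic interval of length $r_j=2^{-\kappa2^j}$ containing $x$. Put $I_0(x)=W$. We record three properties of these intervals.

First, $\|\Phi_t(E)-\Phi_t(E')\|\le te^{\Lambda t}|E-E'|$ on $W$, and $e^{\eps t}+1<e^{(\eps+1/k)t}$ for $t\ge k$. Hence, for $E\in W$ and $j\ge1$,
\begin{equation}\label{eq:thick}
(\omega,E)\in G_{k,2^j}\quad\Longrightarrow\quad I_j(E)\subset O_k(\omega).
\end{equation}

Second, every positive measure $\tau$ on $W$ satisfies
\begin{equation}\label{eq:gamma}
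\|\tau\|^2\le C\iint\Gamma\,d\tau\,d\tau,\qquad \Gamma(x,y)=\sum_{l\ge0}2^l\,\mathbf 1_{\{I_l(x)=I_l(y)\}} .
\end{equation}
Indeed, $\log(6R/|x-y|)\le C+C\sum_{l\ge1}2^l\mathbf 1_{\{|x-y|<r_l\}}$. Also, the $\tau\otimes\tau$-measure of $\{|x-y|<r_l\}$ is at most $3\sum_I\tau(I)^2$, the sum being over dyadic intervals of length $r_l$.

Third, put $\widehat\mu_j=\sum_{n=-2^j}^{2^j-1}\mu_n$. If $x\in I_l(y)$ and $1\le l\le j$, then $\varphi_{1,r_j}(y-x)\ge-\log(\sqrt2\,r_l)\ge2^{l-1}$. So $\sum_{l=0}^j2^l\mathbf 1_{I_l(y)}(x)\le1+4\varphi_{1,r_j}(y-x)$. Applying \eqref{eq:pot} at $T^{-2^j}\omega$, we get, for all $\omega$ and $y\in W$,
\begin{equation}\label{eq:dyadicpot}
\sum_{l=0}^j2^l\,\widehat\mu_j(I_l(y))\le C2^j .
\end{equation}

\begin{proposition}\label{prop:moment}
Let $k\ge1$ and $\lambda>2$. There are a Borel set $A$ with $\N(A)\ge1-2/\lambda$ and a jointly measurable function $h_\omega(x)\ge0$, vanishing for $x\notin O_k(\omega)$, such that
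$$
\E h_\omega=\mathbf 1_A,\qquad \E\|h_\omega\N\|^2\le C\lambda .
$$
The constant $C$ does not depend on $k$ or $\lambda$.
\end{proposition}

\begin{proof}
For $J\ge1$, let $\beta$ be the expectation of the restriction of $\mu_\omega$ to those $E$ for which \eqref{eq:return} fails for some $M=2^j$ with $j\ge J$. By Lemma \ref{lem:return} we can fix $J$ with $\beta(\R)\le1/(2\lambda)$. Define
$$
Z_j(x)=\sum_{n=1}^{2^j}\mu_n(I_j(x)),\qquad Z=\sum_{j\ge J}Z_j,\qquad \bar Z(x)=\E Z(x)=\sum_{j\ge J}2^j\N(I_j(x)).
$$
The function $\bar Z$ is positive $\N$-a.e. It is finite because $\N$ has bounded potential.

\emph{Step 1: the first moment.} Let $A_1$ be the set of $x\in W$ with $\beta(I_j(x))\le\frac12\N(I_j(x))$ for all $j\ge J$. Its complement is a disjoint union of maximal intervals violating this inequality. Hence $\N(W\setminus A_1)\le2\beta(\R)\le1/\lambda$. By \eqref{eq:thick},
$$
\mathbf 1_{O_k(\omega)}(x)\,\mu_n(I_j(x))\ge\int_{I_j(x)}\mathbf 1_{G_{k,2^j}}(\omega,E)\,d\mu_{T^n\omega}(E).
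$$
Take expectations, substitute $T^{-n}\omega$ for $\omega$ on the right, and sum over $1\le n\le2^j$. The integrand becomes the left side of \eqref{eq:return}. Thus $\E[\mathbf 1_{O_k}Z_j](x)\ge c_02^j(\N-\beta)(I_j(x))$ for $j\ge J$, and
\begin{equation}\label{eq:first}
\E[\mathbf 1_{O_k}Z]\ge\tfrac12c_0\bar Z\qquad\text{on }A_1 .
\end{equation}

\emph{Step 2: normalization.} Let $\Psi(x)=\sum_{j\ge J}2^j\int_{I_j(x)}\bar Z^{-1}d\N$. By Fubini's theorem, $\int\Psi\,d\N=1$. So the set $A=A_1\cap\{\Psi\le\lambda,\ \bar Z>0\}$ has $\N(A)\ge1-2/\lambda$. Put $\eta=\mathbf 1_A\bar Z^{-1}\N$. Then
\begin{equation}\label{eq:eta}
\sum_{j\ge J}2^j\eta(I_j(x))\le\lambda\qquad\text{for every }x\in W .
\end{equation}
To see this, take a nonzero finite partial sum, and choose $x'\in A$ in the smallest of its intervals that meets $A$. The partial sum is at most $\Psi(x')$.

Define $h_\omega=\mathbf 1_{O_k(\omega)}Z/\E[\mathbf 1_{O_k}Z]$ on $A$, and $h_\omega=0$ elsewhere. Then $\E h_\omega=\mathbf 1_A$, and $h_\omega\N\le(2/c_0)Z\eta$ by \eqref{eq:first}.

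\emph{Step 3: the second moment.} For $i\le j$, stationarity gives
\begin{align*}
\E[Z_i(x)Z_j(y)]&=\sum_{n=1}^{2^i}\sum_{n'=1}^{2^j}\E\big[\mu_{n-n'}(I_i(x))\,\mu_0(I_j(y))\big]\\
&\le2^i\,\E\big[\widehat\mu_j(I_i(x))\,\mu_0(I_j(y))\big].
\end{align*}
By \eqref{eq:gamma} and the symmetry of $\Gamma$,
\begin{equation}\label{eq:second}
\E\|h_\omega\N\|^2\le C\sum_{j\ge J}\E\int\mu_0(I_j(y))\,\Theta_j(y)\,d\eta(y),
\end{equation}
where
$$
\Theta_j(y)=\sum_{i=J}^j\sum_{l\ge0}2^{i+l}\int_{I_l(y)}\widehat\mu_j(I_i(x))\,d\eta(x).
$$
If $l>i$, the last integral equals $\widehat\mu_j(I_i(y))\,\eta(I_l(y))$, and we sum over $l$ using \eqref{eq:eta}. If $l\le i$, it equals $\int_{I_l(y)}\eta(I_i(x))\,d\widehat\mu_j(x)$, and we sum over $i$ using \eqref{eq:eta}. Together with \eqref{eq:dyadicpot}, this gives
$$
\Theta_j(y)\le2\lambda\sum_{l=0}^j2^l\,\widehat\mu_j(I_l(y))\le C\lambda2^j .
$$
Since $\E\mu_0=\N$, the right side of \eqref{eq:second} is at most $C\lambda\int\bar Z\,d\eta\le C\lambda$.
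\end{proof}

\subsection{Approximation in energy}

For a Borel set $S$, let $\K(S)$ be the closure in $\mathcal E$ of
$$\{h\N:\ h\ge0\text{ is bounded, Borel, and vanishes off }S\}.$$
This is a closed convex cone. By truncation, it also contains $h\N$ for unbounded $h\ge0$ vanishing off $S$, provided that $\|h\N\|<\infty$.

\begin{proposition}\label{prop:cone}
Let $S$ be a Borel set. Almost surely, $\K(S\cap O_k(\omega))=\K(S)$ for all $k$.
\end{proposition}

\begin{proof}
Let $\mathcal C(\omega)=\bigcap_k\K(S\cap O_k(\omega))$. For $E\in W$, the numbers $s_m(\Phi_t(E,T\omega))$ and $s_m(\Phi_{t+1}(E,\omega))$ differ by a factor of at most $e^\Lambda$. So for each $k$ there is $k'$ with $W\cap O_{k'}(T\omega)\subset O_k(\omega)$ and $W\cap O_{k'}(\omega)\subset O_k(T\omega)$. Hence $\mathcal C(T\omega)=\mathcal C(\omega)$.

Fix a Borel function $0\le g\le\mathbf 1_S$ and $\lambda>2$. Let $h^{(k)}_\omega$ be given by Proposition \ref{prop:moment}, and put $\sigma_k(\omega)=gh_\omega^{(k)}\N$. Then $\sigma_k(\omega)\in\K(S\cap O_k(\omega))$ almost surely, and the sequence $\sigma_k$ is bounded in the Hilbert space $L^2(\Omega;\mathcal E)$. By \eqref{eq:schur},
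\begin{equation}\label{eq:mean}
\|\E\sigma_k-g\N\|^2\le2\log(6R)/\lambda .
\end{equation}

Let $\sigma$ be a weak limit point of $\sigma_k$. By Mazur's lemma, for each $k$ it is an almost sure limit of convex combinations of the $\sigma_{k'}$ with $k'\ge k$. The sets $O_k$ decrease, so $\sigma(\omega)\in\mathcal C(\omega)$ almost surely. The bound \eqref{eq:mean} also holds for $\sigma$.

By invariance and convexity, $\frac1n\sum_{j<n}\sigma(T^j\omega)\in\mathcal C(\omega)$. By the mean ergodic theorem these averages converge to $\E\sigma$ in $L^2(\Omega;\mathcal E)$, and hence almost surely along a subsequence. Thus $\E\sigma\in\mathcal C(\omega)$ almost surely. Letting $\lambda\to\infty$ through the integers gives $g\N\in\mathcal C(\omega)$ almost surely. Finally, let $g$ run over a countable family that is $L^2(\N)$-dense in $\{0\le g\le\mathbf 1_S\}$, and use \eqref{eq:schur}.
\end{proof}

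\subsection{Proof of the capacity results}\label{sec:end}

\begin{proposition}\label{prop:cap}
Let $F\subset\Sigma$ be compact. Almost surely, for every open $U\subset\R$ and every probability measure $\nu\in\K(F\cap U)$,
$$\capa(X^0_\omega\cap F\cap U)\ge6R\,e^{-\|\nu\|^2}.$$
\end{proposition}

\begin{proof}
Let $O^l(\omega)$ be the set $O_k(\omega)$ for $k=l$ and $\eps=1/(l+1)$. Since $s_m\ge1$, we have $\bigcap_lO^l(\omega)\subset X^0_\omega$. Let $\mathcal U$ be the countable family of finite unions of open intervals with rational endpoints. By Proposition \ref{prop:cone}, almost surely
$$\K(F\cap U'\cap O^l(\omega))=\K(F\cap U')\qquad\text{for all }U'\in\mathcal U,\ l\ge1 .$$

By \eqref{eq:schur} and inner regularity, if $O$ is open, every element of $\K(F\cap O)$ can be approximated by positive measures $h\N$ carried by $F\cap U'$, where $U'\in\mathcal U$ and $\overline{U'}\subset O$. Given $0<\delta<1/2$, we can therefore choose inductively $U_l\in\mathcal U$ and positive measures $\nu_l\in\K(F\cap U_l)$, carried by $F\cap U_l$, such that
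$$
\overline{U_0}\subset U,\quad\|\nu_0-\nu\|\le\delta,\qquad
\overline{U_l}\subset U_{l-1}\cap O^l(\omega),\quad\|\nu_l-\nu_{l-1}\|\le2^{-l}\delta .
$$
A weak limit point $\nu_\infty$ of the $\nu_l$ is carried by the compact set $F\cap\bigcap_l\overline{U_l}$, which lies in $X^0_\omega\cap F\cap U$. Its mass is at least $1-2\delta$, and $\|\nu_\infty\|\le\|\nu\|+2\delta$ by Lemma \ref{lem:weak}. Normalize $\nu_\infty$ and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cap}]
For (a), choose a compact $F\subset S_+\cap\Sigma$ with $\N(F)>0$. Apply Proposition \ref{prop:cap} with $U=\R$ and $\nu=\mathbf 1_F\N/\N(F)$.

For (b), take $F=\Sigma$ and note that $\K(\Sigma\cap U)=\K(U)$. It suffices to show that $\K(U)$ contains every probability measure of finite energy with compact support in $\Sigma\cap U$. We use two facts about bounded, independent, nonconstant potentials. First, $\Sigma=[-2,2]+\mathcal V$, where $\mathcal V$ is the support of the single-site law. Second, by Le Page's theorem (see \cite[Appendix]{CKM}), there is $\alpha\in(0,1)$ with $\N(I)\le C|I|^\alpha$ for all intervals $I$. The latter gives, uniformly in $E$,
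\begin{equation}\label{eq:holder}
\int\varphi_{r,0}(E-x)\,d\N(x)\le Cr^\alpha\int_0^\infty(e^{2t}-1)^{-\alpha/2}\,dt\le C'r^\alpha .
\end{equation}

Fix $a\in\mathcal V$, $\delta>0$, and a continuous $\psi\ge0$ with compact support in $U$. Let $b=\PP(|V-a|<\delta)>0$, and define
$$
\nu_n=\E\Big[\frac1{2n}\sum_{j=0}^{2n-1}\mu_j\ \Big|\ |V(T^j\omega)-a|<\delta\text{ for }0\le j<2n\Big].
$$
Then $\nu_n\le b^{-2n}\N$, so $\psi\nu_n\in\K(U)$. Put $r=b^{2n/\alpha}$ and write $\log(1/|s|)\le\varphi_{1,r}(s)+\varphi_{r,0}(s)$. Applying \eqref{eq:pot} to the first term and \eqref{eq:holder} to the second, we obtain
$$
\|\nu_n\|^2\le\log6R+\log(2R+1)+\frac6\alpha\log\frac1b+C' .
$$
This bound does not depend on $n$.

The $d$-th moment of $\mu_j$ is a polynomial in the values of the potential within distance $d$ of $j$. Hence $\nu_n$ converges weakly to the density of states $\N_\delta$ of the Anderson model whose single-site law is conditioned on $|V-a|<\delta$. By Lemma \ref{lem:weak}, $\psi\N_\delta\in\K(U)$.

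Now \eqref{eq:schur} for the conditioned model gives $\|\N_\delta\|^2\le\log6R$. As $\delta\to0$, the moments of $\N_\delta$ converge to those of the arcsine law on $[a-2,a+2]$. By Lemma \ref{lem:weak} again, $\psi$ times this law belongs to $\K(U)$. The arcsine density is positive and continuous on $(a-2,a+2)$. So, by a partition of unity, $\K(U)$ contains $f(x)\,dx$ for every continuous $f\ge0$ with compact support in $U\cap\Sigma'$, where $\Sigma'=(-2,2)+\mathcal V$.

Let $\nu$ be a probability measure of finite energy with compact support in $\Sigma\cap U$. It has no atoms and $\Sigma\setminus\Sigma'$ is finite, so $\nu$ is a weak limit of its restrictions to compact subsets of $U\cap\Sigma'$. Each restriction is a weak limit of its mollifications. Neither operation increases the norm. Lemma \ref{lem:weak} gives $\nu\in\K(U)$, which proves (b).
\end{proof}

\end{document}
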